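\documentclass[oneside,english]{amsart}
\usepackage[T1]{fontenc}
\usepackage{geometry}
\usepackage{mathrsfs}
\usepackage{amsthm}
\usepackage{amssymb}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}

\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\FF}{\mathscr{F}}
\newcommand{\UU}{\mathcal{U}}
\newcommand{\WW}{\mathcal{W}}

\begin{document}

\title{A Short Proof of Convergence Rates for a Hierarchical Gibbs Sampler}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the total variation bounds of Jovanovski and Madras for the
Gibbs sampler of a hierarchical gamma model of depth 4. The bounds are recovered, with
their original constants, from a sharper estimate that needs only two of the five
original conditions on the shape parameters. Like the original argument, ours controls the
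ratios between the coordinates of coupled copies of the chain. The simplification is that
a single function of the state both measures the contraction of these ratios and satisfies
a drift condition. A one-step inequality then replaces the analysis of return times.
\end{abstract}

\maketitle

\noindent\emph{Key words and phrases:} Gibbs Sampler, Gamma Distribution, Total Variation,
Monotone Coupling, Drift Condition

\section{Introduction}

A Markov chain Monte Carlo algorithm is stopped after finitely many steps, so its output
only approximates the target distribution. General theory usually guarantees that the
error tends to zero, but deciding when to stop requires a bound with explicit constants.
Jovanovski and Madras \cite{JM} obtained such a bound for a hierarchical Bayesian model,
and the purpose of this paper is to prove it in a simpler way.

The model is as follows. Write $\Gamma(a,\lambda)$ for the law with density
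$\lambda^{a}y^{a-1}e^{-\lambda y}/\Gamma(a)$ on $y>0$, and fix positive numbers
$a_{1},\ldots,a_{5}$ and $b$. Starting from $u_{5}:=b$, draw
$u_{i-1}\sim\Gamma(a_{i},u_{i})$ for $i=5,4,\ldots,1$, and observe only $u_{0}=x$.
With $A_{i}:=a_{i}+a_{i+1}$, the posterior density of $(u_{1},\ldots,u_{4})$ is
proportional to
\begin{equation}
\left(\prod_{i=1}^{4}u_{i}^{A_{i}-1}\right)\exp\left(-\sum_{i=1}^{5}u_{i-1}u_{i}\right).
\label{eq:posterior}
\end{equation}
One step of the Gibbs sampler redraws $u_{i}$ from its conditional law
$\Gamma(A_{i},u_{i-1}+u_{i+1})$, first for $i=1,3$ and then for $i=2,4$.

The proof in \cite{JM} shows that the ratio of two ordered copies of the chain contracts
shortly after each visit of an auxiliary process to a bounded interval. Much of the work
goes into constructing that process and counting its visits. Greater depths are treated,
under stronger conditions, in \cite{Jov}. Hobert and Khare \cite{HK} derived a different
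total variation bound for a sampler from \cite{JM}, by estimating a Wasserstein distance
and converting it with results of Madras and Sezer \cite{MS}.

We keep the monotone coupling of \cite{JM}, its idea of following a non-increasing ratio,
and its elementary drift estimates. We also keep its use of one-shot coupling, a method
of Roberts and Rosenthal \cite{RR}. Instead of counting visits, we multiply the distance
between the copies by a drift function. This device is well known: see Steinsaltz
\cite{St}, Hairer, Mattingly and Scheutzow \cite{HMS}, and more recently \cite{QH,QBG}.
Our contribution is the pair of estimates in Lemmas \ref{lem:ratio} and
\ref{lem:contraction}, which make it apply to this sampler in a few lines. The proofs
below do not rely on any result from these papers.

\subsection{The problem}

Let $\gamma_{i}^{t}\sim\Gamma(A_{i},1)$, for $1\leq i\leq4$ and $t\geq1$, be independent,
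and let $\FF_{t}$ be generated by those with time index at most $t$. For
$z=(z_{2},z_{4})\in(0,\infty)^{2}$ put
\[
\lambda_{2}^{t}(z):=\frac{\gamma_{1}^{t}}{x+z_{2}}+\frac{\gamma_{3}^{t}}{z_{2}+z_{4}},
\qquad
\lambda_{4}^{t}(z):=\frac{\gamma_{3}^{t}}{z_{2}+z_{4}}+b.
\]
The even coordinates of the sampler form the Markov chain
\begin{equation}
z_{i}^{t}=\frac{\gamma_{i}^{t}}{\lambda_{i}^{t}(z^{t-1})}\qquad(i=2,4).
\label{eq:chain}
\end{equation}
Its equilibrium $\pi$ is the $(u_{2},u_{4})$-marginal of \eqref{eq:posterior}. The next
state of the full sampler depends on the current one only through its even coordinates.
A total variation bound for \eqref{eq:chain} therefore holds for the full sampler one step
later.

Let $\UU^{t}$ and $\WW^{t}$ be copies of \eqref{eq:chain} with fixed starting points, and
write
\[
d_{TV}(\UU^{t},\WW^{t}):=\sup_{S}\left|\PP[\UU^{t}\in S]-\PP[\WW^{t}\in S]\right|,
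\]
the supremum being over Borel sets. Let $m$ and $M$ be the least and the greatest of
$\UU_{2}^{0},\UU_{4}^{0},\WW_{2}^{0},\WW_{4}^{0}$, and set $R_{0}:=M/m$ and
$J_{0}:=2m+1/(2m)$. The hypothesis of \cite{JM} is
\begin{equation}
a_{1}+a_{4}>1,\quad a_{2}+a_{5}>1,\quad A_{2}>1,\quad A_{3}>1,\quad A_{4}>1.
\label{eq:condition}
\end{equation}
We shall use throughout the constants
\[
\zeta_{1}:=\frac{A_{2}}{A_{1}+A_{3}-1},\quad
\zeta_{2}:=\frac{A_{3}}{A_{2}+A_{4}-1},\quad
C_{1}:=\zeta_{1}x+\frac{A_{4}}{b},\quad
C_{2}:=\frac{A_{1}/x+b}{A_{2}+A_{4}-1},
\]
together with $\zeta:=\max\{\zeta_{1},\zeta_{2}\}$ and $\beta:=(1+\zeta)/2$. The first two
conditions in \eqref{eq:condition} say exactly that $\zeta_{1},\zeta_{2}\in(0,1)$.

The following are the main theorem of \cite{JM} and its corollary. The constants $\eta$,
$r$ and $d$ are reproduced in Appendix A. The formula for $r$ in \cite{JM} presupposes
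$A_{1}>1/3$, and the appendix also supplies a value for the remaining case.

\begin{thm}[Jovanovski and Madras]
\label{thm:JM}
Suppose that \eqref{eq:condition} holds, and let $t\geq1$. When $J_{0}\leq\eta$,
\[
d_{TV}(\UU^{t+3},\WW^{t+3})\leq3\,r^{t/(2d)}(a_{2}+a_{3}+a_{4}+a_{5})(R_{0}-1).
\]
Whatever the value of $J_{0}$,
\[
d_{TV}(\UU^{t+3},\WW^{t+3})\leq3\,r^{t/(4d)}(a_{2}+a_{3}+a_{4}+a_{5})(R_{0}-1)
+\frac{\max\{J_{0},\eta\}}{\eta}\,\beta^{\lfloor t/2\rfloor+3}.
\]
\end{thm}

\begin{cor}[Jovanovski and Madras]
\label{cor:JM}
Suppose that \eqref{eq:condition} holds, and let $\E_{\pi}$ denote the average over
$\WW^{0}\sim\pi$. Then for $t\geq1$,
\[
d_{TV}(\UU^{t+3},\pi)\leq3\,r^{t/(4d)}(a_{2}+a_{3}+a_{4}+a_{5})\,\E_{\pi}[R_{0}-1]
+\left(\frac{\E_{\pi}[J_{0}]}{\eta}+1\right)\beta^{\lfloor t/2\rfloor+3}.
\]
\end{cor}

We deduce both from a sharper bound. To state it, let
\[
\kappa_{0}:=\frac{2(A_{1}+A_{3}+1)}{A_{1}},\qquad
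\alpha_{1}:=\frac{\kappa_{0}}{x},\qquad
\alpha_{2}:=\kappa_{0}x+\left(1+\frac{1}{A_{1}}\right)\frac{A_{3}}{b}.
\]

\begin{thm}
\label{thm:sharp}
Suppose only that $a_{1}+a_{4}>1$ and $a_{2}+a_{5}>1$. Choose any
$c\geq\max\{1,\alpha_{1}C_{1}+\alpha_{2}C_{2}\}$, and put
\[
\rho:=1-\frac{1-\beta}{c},\qquad
\varepsilon_{k}:=\frac{\alpha_{1}\zeta_{1}+\alpha_{2}\zeta_{2}}{c}\,J_{0}\,\beta^{k}.
\]
Then for all integers $k\geq1$ and $\ell\geq0$,
\begin{align}
d_{TV}(\UU^{k+\ell},\WW^{k+\ell})
&\leq\left(\tfrac{3}{2}+\varepsilon_{k}\right)\rho^{\ell}(A_{2}+A_{4})(R_{0}-1),
\label{eq:mult}\\
d_{TV}(\UU^{k+\ell},\WW^{k+\ell})
&\leq\tfrac{3}{2}\,\rho^{\ell}(A_{2}+A_{4})(R_{0}-1)+\varepsilon_{k}.
\label{eq:add}
\end{align}
\end{thm}

\subsection{Outline of the proof}

In Section \ref{sec:coupling} we trap $\UU^{t}$ and $\WW^{t}$ between a third copy $u^{t}$
and its multiple $(1+\delta_{t})u^{t}$, where $\delta_{t}$ is an explicit non-increasing
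process. The total variation distance is then at most $(A_{2}+A_{4})\E[\delta_{t}]$. In
Section \ref{sec:D} we find a function $D_{t}$ of $u^{t}$ such that $\delta_{t}$ loses on
average at least a fraction $1/D_{t}$ of its value in one step. The same function
satisfies a drift condition. It follows that $\delta_{t}(L+D_{t})$, for a suitable
constant $L$, contracts in mean at every step, and this gives Theorem \ref{thm:sharp}.
Section \ref{sec:constants} obtains Theorem \ref{thm:JM} by comparing constants, and
Section \ref{sec:equilibrium} treats the distance from $\pi$.

\section{\label{sec:coupling}Monotone coupling and a one-shot bound}

Let $u^{t}$ be the copy of \eqref{eq:chain} started at $(m,m)$, and drive $u^{t}$,
$\UU^{t}$ and $\WW^{t}$ by the same variables $\gamma_{i}^{t}$. Put
$s_{t}:=u_{2}^{t}+u_{4}^{t}$, so that $J_{0}=s_{0}+1/s_{0}$. Let $\delta_{0}:=R_{0}-1$, and
for $t\geq1$ let
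\[
G_{t}:=2\left(1+\frac{\gamma_{3}^{t}}{\gamma_{1}^{t}}\right)
\left(\frac{s_{t-1}}{x}+\frac{x}{s_{t-1}}\right)+\frac{\gamma_{3}^{t}}{b\,s_{t-1}},
\qquad
\delta_{t}:=\left(1-\frac{1}{G_{t}}\right)\delta_{t-1}.
\]
The first term of $G_{t}$ is at least $4$, so $0\leq\delta_{t}\leq\delta_{t-1}$.

\begin{lem}
\label{lem:ratio}
Let $z$ be either $\UU$ or $\WW$. Then $1\leq z_{i}^{t}/u_{i}^{t}\leq1+\delta_{t}$ for
$i=2,4$ and all $t\geq0$.
\end{lem}

\begin{proof}
The case $t=0$ holds by the definition of $m$ and $M$. Assume the claim at time $t-1$.
Write $u,s,\delta$ for the values at time $t-1$, and $\gamma_{i},\lambda_{i}$ for those at
time $t$. By \eqref{eq:chain},
\begin{equation}
\frac{z_{i}^{t}}{u_{i}^{t}}=\frac{\lambda_{i}(u)}{\lambda_{i}(z^{t-1})}.
\label{eq:rates}
\end{equation}
Since $\lambda_{i}$ is non-increasing in each coordinate, this lies between $1$ and
$\lambda_{i}(u)/\lambda_{i}((1+\delta)u)$.

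Let $p:=\gamma_{1}/(x+u_{2})$ and $q:=\gamma_{3}/s$, so that $\lambda_{2}(u)=p+q$ and
$\lambda_{4}(u)=q+b$. Replacing $u$ by $(1+\delta)u$ divides $p$, $q$ and $b$ by
\[
1+\frac{u_{2}}{x+u_{2}}\,\delta,\qquad1+\delta\qquad\text{and}\qquad1
\]
respectively. Hence $\lambda_{i}(u)/\lambda_{i}((1+\delta)u)$ is a weighted harmonic mean
of two of these divisors, with weights proportional to $p,q$ when $i=2$ and to $q,b$ when
$i=4$. It is at most the corresponding arithmetic mean, which is $1+(1-g_{i})\delta$ with
\[
g_{2}=\frac{p}{p+q}\cdot\frac{x}{x+u_{2}},\qquad g_{4}=\frac{b}{q+b}.
\]
Finally, $u_{2}\leq s$ and $(x+s)^{2}\leq2(x^{2}+s^{2})$ give
\[
\frac{1}{g_{2}}=\left(1+\frac{\gamma_{3}}{\gamma_{1}}\cdot\frac{x+u_{2}}{s}\right)\frac{x+u_{2}}{x}
\leq\left(1+\frac{\gamma_{3}}{\gamma_{1}}\right)\frac{(x+s)^{2}}{xs}\leq G_{t},
\]
and also $1/g_{4}=1+\gamma_{3}/(bs)\leq G_{t}$. Thus $(1-g_{i})\delta\leq\delta_{t}$.
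\end{proof}

\begin{lem}
\label{lem:oneshot}
For $t\geq1$, we have $d_{TV}(\UU^{t},\WW^{t})\leq(A_{2}+A_{4})\,\E[\delta_{t}]$.
\end{lem}

\begin{proof}
Condition on $\mathscr{G}:=\sigma(\FF_{t-1},\gamma_{1}^{t},\gamma_{3}^{t})$, which
determines $\delta_{t}$. The two coordinates of each copy at time $t$ are then independent
gamma variables with shapes $A_{2}$ and $A_{4}$. Let $z$ be $\UU$ or $\WW$. By Lemma
\ref{lem:ratio} and \eqref{eq:rates}, the rates $\lambda:=\lambda_{i}^{t}(u^{t-1})$ and
$\tilde{\lambda}:=\lambda_{i}^{t}(z^{t-1})$ satisfy
$\lambda/(1+\delta_{t})\leq\tilde{\lambda}\leq\lambda$. Therefore
\[
\tilde{\lambda}^{A_{i}}e^{-\tilde{\lambda}y}\geq(1+\delta_{t})^{-A_{i}}\lambda^{A_{i}}e^{-\lambda y}
\qquad(y>0).
\]
So the conditional laws of $\UU^{t}$ and $\WW^{t}$ both dominate
$(1+\delta_{t})^{-A_{2}-A_{4}}$ times the conditional law of $u^{t}$. Subtracting this
common part, we get for every Borel set $S$
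\[
\left|\PP[\UU^{t}\in S\mid\mathscr{G}]-\PP[\WW^{t}\in S\mid\mathscr{G}]\right|
\leq1-(1+\delta_{t})^{-A_{2}-A_{4}}\leq(A_{2}+A_{4})\,\delta_{t}.
\]
Taking expectations completes the proof.
\end{proof}

\section{\label{sec:D}The process $D_{t}$}

In this section we work under the hypotheses of Theorem \ref{thm:sharp}. Define
\[
D_{t}:=\alpha_{1}s_{t}+\frac{\alpha_{2}}{s_{t}}.
\]
The coefficients $\alpha_{1}$ and $\alpha_{2}$ come from the following calculation.

\begin{lem}
\label{lem:contraction}
For $t\geq0$, we have $\E[\delta_{t+1}\mid\FF_{t}]\leq(1-1/D_{t})\,\delta_{t}$.
\end{lem}

\begin{proof}
Write $\gamma_{i}=\gamma_{i}^{t+1}$. Since $\E[\gamma_{i}]=A_{i}$ and
$\E[\gamma_{1}^{2}]=A_{1}(A_{1}+1)$, independence gives
\[
\E[\gamma_{1}^{2}G_{t+1}\mid\FF_{t}]
=2A_{1}(A_{1}+1+A_{3})\left(\frac{s_{t}}{x}+\frac{x}{s_{t}}\right)
+\frac{A_{1}(A_{1}+1)A_{3}}{b\,s_{t}}=A_{1}^{2}D_{t}.
\]
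By the Cauchy--Schwarz inequality,
$A_{1}^{2}=\E[\gamma_{1}]^{2}\leq A_{1}^{2}D_{t}\,\E[1/G_{t+1}\mid\FF_{t}]$. Hence
$\E[1/G_{t+1}\mid\FF_{t}]\geq1/D_{t}$.
\end{proof}

The next lemma restates the drift estimates of \cite[Section 5]{JM} in terms of $s_{t}$
alone.

\begin{lem}
\label{lem:drift}
For $t\geq0$, we have
$\E[D_{t+1}\mid\FF_{t}]\leq\alpha_{1}\zeta_{1}s_{t}+\alpha_{2}\zeta_{2}/s_{t}+c\leq\zeta D_{t}+c$.
\end{lem}

\begin{proof}
Write $\gamma_{i}=\gamma_{i}^{t+1}$ and $\lambda_{i}=\lambda_{i}^{t+1}(u^{t})$, so that
$s_{t+1}=\gamma_{2}/\lambda_{2}+\gamma_{4}/\lambda_{4}$. We have
$\lambda_{2}\geq(\gamma_{1}+\gamma_{3})/(x+s_{t})$ and $\lambda_{4}\geq b$, and both rates
are at most $\gamma_{1}/x+\gamma_{3}/s_{t}+b$. Thus
\[
s_{t+1}\leq\frac{\gamma_{2}}{\gamma_{1}+\gamma_{3}}(x+s_{t})+\frac{\gamma_{4}}{b},
\qquad
\frac{1}{s_{t+1}}\leq\frac{\gamma_{1}/x+\gamma_{3}/s_{t}+b}{\gamma_{2}+\gamma_{4}}.
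\]
The reciprocal of a $\Gamma(a,1)$ variable has mean $1/(a-1)$ when $a>1$. So the
right-hand sides have conditional means $\zeta_{1}s_{t}+C_{1}$ and $\zeta_{2}/s_{t}+C_{2}$.
Multiply by $\alpha_{1}$ and $\alpha_{2}$, and add.
\end{proof}

The contraction is strong when $D_{t}$ is small, and the drift is strong when $D_{t}$ is
large. One inequality covers both situations.

\begin{lem}
\label{lem:product}
Let $L:=c^{2}/(1-\beta)$ and $V_{t}:=\delta_{t}(L+D_{t})$. Then
$\E[V_{t+1}\mid\FF_{t}]\leq\rho V_{t}$ for $t\geq0$.
\end{lem}

\begin{proof}
We have $V_{t+1}\leq L\delta_{t+1}+\delta_{t}D_{t+1}$ and $\zeta=\beta-(1-\beta)$. Lemmas
\ref{lem:contraction} and \ref{lem:drift} therefore give
\[
\E[V_{t+1}\mid\FF_{t}]\leq\delta_{t}\left(L+c+\beta D_{t}
-\left[\frac{L}{D_{t}}+(1-\beta)D_{t}\right]\right).
\]
The term in square brackets is at least $2\sqrt{L(1-\beta)}=2c$, so the right-hand side is
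at most $\delta_{t}(L-c+\beta D_{t})$. Now $L-c=\rho L$, and $\beta\leq\rho$ because
$c\geq1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sharp}]
Apply Lemma \ref{lem:product} from time $k$ onwards, and use $\delta_{k}\leq R_{0}-1$:
\[
\E[\delta_{k+\ell}]\leq\frac{\E[V_{k+\ell}]}{L}\leq\rho^{\ell}\,\frac{\E[V_{k}]}{L}
\leq\rho^{\ell}(R_{0}-1)\left(1+\frac{\E[D_{k}]}{L}\right).
\]
The first bound of Lemma \ref{lem:drift} at time $0$, followed by the second at times
$1,\ldots,k-1$, yields
\[
\E[D_{k}]\leq\zeta^{k-1}(\alpha_{1}\zeta_{1}+\alpha_{2}\zeta_{2})J_{0}+\frac{c}{1-\zeta}.
\]
Since $L=2c^{2}/(1-\zeta)\geq2c/(1-\zeta)\geq2c$ and $\zeta^{k-1}/2\leq\beta^{k}$, we get
$\E[D_{k}]/L\leq\varepsilon_{k}+1/2$. Lemma \ref{lem:oneshot} now gives \eqref{eq:mult}.
If $\rho^{\ell}(A_{2}+A_{4})(R_{0}-1)\leq1$, then \eqref{eq:add} follows from
\eqref{eq:mult}. Otherwise it holds because $d_{TV}\leq1$.
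\end{proof}

\section{\label{sec:constants}The constants $r$ and $d$}

The rate in Appendix A has the form $r=1-1/\Theta$. We shall apply Theorem
\ref{thm:sharp} with $c=\Theta$, for which we need the following comparison.

\begin{lem}
\label{lem:constants}
If \eqref{eq:condition} holds, then
\begin{equation}
\Theta\geq\max\left\{3,\;(\alpha_{1}\zeta_{1}+\alpha_{2}\zeta_{2})\,\eta,\;
\alpha_{1}C_{1}+\alpha_{2}C_{2}\right\}.
\label{eq:Theta}
\end{equation}
\end{lem}

\begin{proof}
We use the notation of Appendix A. When $A_{1}\leq1/3$ the claim holds by definition, so
let $A_{1}>1/3$. From $\kappa\geq4$, $C_{1}\geq A_{4}/b$, $B\geq b$ and $h\geq1/A_{4}$ we
get the first bound:
\[
\Theta\geq\theta_{3}\geq\frac{4A_{4}}{xb}+\frac{4xb}{A_{4}}\geq8.
\]

Next, $A_{3}>1$ gives $\kappa_{0}\leq2+4A_{3}/A_{1}\leq\kappa$, and $1+1/A_{1}\leq4$. Hence
$\alpha_{1}\leq\kappa/x$ and $\alpha_{2}\leq\kappa x+4A_{3}/b$. With $N:=A_{2}+A_{4}-1$,
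the inequality between harmonic and arithmetic means gives $h\geq4/N$. So
$\theta_{1}\geq\alpha_{1}\zeta_{1}$ and $\theta_{2}\geq4\alpha_{2}\zeta_{2}$, which proves
the second bound.

For the third, $\alpha_{1}C_{1}$ is at most the first term of $\theta_{3}$. If
$\zeta_{2}\geq1/4$, then $\alpha_{2}C_{2}\leq\theta_{2}\eta$. If $\zeta_{2}<1/4$, then
$4A_{3}/N<1\leq A_{4}h$, and so
\[
\alpha_{2}C_{2}\leq\left(\kappa x+\frac{4A_{3}}{b}\right)\frac{B}{N}
\leq\left(\kappa x+\frac{A_{4}}{b}\right)Bh,
\]
which is the second term of $\theta_{3}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:JM}]
By \eqref{eq:Theta} we may take $c=\Theta$ in Theorem \ref{thm:sharp}, and then
$\varepsilon_{k}\leq\beta^{k}J_{0}/\eta$. The definition of $d$ gives
$\beta^{d}\leq\beta|\ln\beta|\sqrt{r}/2\leq1/(2e)$. By Bernoulli's inequality,
$d(1-\beta)\geq1-\beta^{d}\geq3/4$. Since $\Theta\geq3$, it follows that
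\[
\rho^{2d}\leq e^{-2d(1-\beta)/\Theta}\leq e^{-3/(2\Theta)}\leq e^{-1/(\Theta-1)}
\leq1-\frac{1}{\Theta}=r.
\]
Note that $A_{2}+A_{4}=a_{2}+a_{3}+a_{4}+a_{5}$. If $J_{0}\leq\eta$ then
$\varepsilon_{1}\leq1$, and the first assertion follows from \eqref{eq:mult} with $k=1$
and $\ell=t+2$. The second follows from \eqref{eq:add} with $k=\lfloor t/2\rfloor+3$ and
$\ell=\lceil t/2\rceil$.
\end{proof}

\section{\label{sec:equilibrium}Distance from equilibrium}

\begin{proof}[Proof of Corollary \ref{cor:JM}]
Averaging the law of $\WW^{t+3}$ over $\WW^{0}\sim\pi$ gives $\pi$. Hence
$d_{TV}(\UU^{t+3},\pi)$ is at most the $\pi$-average of the second bound in Theorem
\ref{thm:JM}. Now use $\max\{J_{0},\eta\}\leq J_{0}+\eta$.
\end{proof}

We can average \eqref{eq:add} in the same way. To see the gain, take the example of
\cite[Section 6]{JM}, in which $x=2$, $b=3$, $a_{i}=i$ and $\UU^{0}=(1,1)$. Here
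$\zeta_{1}=5/9$, $\zeta_{2}=7/13$, $C_{1}=37/9$, $C_{2}=9/26$, $\alpha_{1}=11/3$ and
$\alpha_{2}=160/9$. We may choose $c=64/3$, which gives
\[
d_{TV}(\UU^{k+\ell},\pi)\leq21\,\E_{\pi}[R_{0}]\left(\frac{95}{96}\right)^{\ell}
+\E_{\pi}[J_{0}]\left(\frac{7}{9}\right)^{k}.
\]
With the estimates $\E_{\pi}[R_{0}]\leq31{,}065$ and $\E_{\pi}[J_{0}]\leq59$ used in
\cite{JM}, the right-hand side is below $10^{-5}$ for $k=75$ and $\ell=2{,}425$. Thus
$2{,}500$ steps suffice, compared with the $1{,}050{,}000$ reported there.

\section*{Appendix A}

These are the constants in Appendix A of the arXiv version of \cite{JM}, in our notation.
The expectations that appear there have been evaluated using the identity
$(2+\gamma_{2}/\gamma_{4}+\gamma_{4}/\gamma_{2})/(\gamma_{2}+\gamma_{4})=1/\gamma_{2}+1/\gamma_{4}$.

\begin{center}
\renewcommand{\arraystretch}{2.3}
\begin{tabular}{|c|}
\hline
$\kappa=4+\dfrac{4A_{3}}{A_{1}-1/3},\qquad
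h=\dfrac{1}{A_{2}-1}+\dfrac{1}{A_{4}-1},\qquad
B=\dfrac{A_{1}}{x}+b,\qquad
\eta=\dfrac{C_{1}+C_{2}}{1-\zeta}$\\
\hline
$\theta_{1}=\dfrac{\kappa\zeta_{1}}{x},\qquad
\theta_{2}=\left(\kappa x+\dfrac{4A_{3}}{b}\right)A_{3}h,\qquad
\theta_{3}=\dfrac{\kappa C_{1}}{x}+\left(\kappa x+\dfrac{A_{4}}{b}\right)Bh$\\
\hline
$\Theta=\eta(\theta_{1}+\theta_{2})+\theta_{3},\qquad
r=1-\dfrac{1}{\Theta},\qquad
d=\max\left\{3,\dfrac{\ln\left(\beta|\ln\beta|\sqrt{r}/2\right)}{\ln\beta}\right\}$\\
\hline
\end{tabular}
\end{center}

\medskip

The formula for $\Theta$ presupposes $A_{1}>1/3$. Otherwise $\theta_{1}$, which is
introduced in \cite{JM} as the mean of a non-negative random variable, would be undefined
or negative. For $A_{1}\leq1/3$ we define $\Theta$ to be the right-hand side of
\eqref{eq:Theta}, and keep the formulas for $\eta$, $r$ and $d$. Theorem \ref{thm:JM} then
covers all parameters that satisfy \eqref{eq:condition}.

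Sections 4 and 5 of \cite{JM} differ from its appendix in two places: $\eta$ is twice as
large, and the second term of $\theta_{3}$ has $4A_{3}/b$ in place of $A_{4}/b$. Theorem
\ref{thm:JM} holds with either change or both. Indeed, we used only that $\eta\geq C_{2}$,
and the altered term of $\theta_{3}$ is at least $\alpha_{2}C_{2}$ because $h\geq1/N$.

\begin{thebibliography}{9}

\bibitem{HMS}
M. Hairer, J. C. Mattingly and M. Scheutzow,
Asymptotic coupling and a general form of Harris' theorem with applications to stochastic
delay equations,
\emph{Probab. Theory Related Fields} \textbf{149} (2011), 223--259.

\bibitem{HK}
J. P. Hobert and K. Khare,
Computable upper bounds on the distance to stationarity for Jovanovski and Madras's Gibbs
sampler,
\emph{Ann. Fac. Sci. Toulouse Math.} (6) \textbf{24} (2015), 935--947.

\bibitem{Jov}
O. Jovanovski,
\emph{Convergence Rate Analysis of Markov Chains},
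Ph.D. thesis, York University, 2014.

\bibitem{JM}
O. Jovanovski and N. Madras,
Convergence rates for hierarchical Gibbs samplers, arXiv:1402.4733 (2014).
Published as: Convergence rates for a hierarchical Gibbs sampler,
\emph{Bernoulli} \textbf{23} (2017), 603--625.
Section numbers and constants refer to the arXiv version.

\bibitem{MS}
N. Madras and D. Sezer,
Quantitative bounds for Markov chain convergence: Wasserstein and total variation
distances,
\emph{Bernoulli} \textbf{16} (2010), 882--908.

\bibitem{QH}
Q. Qin and J. P. Hobert,
Geometric convergence bounds for Markov chains in Wasserstein distance based on
generalized drift and contraction conditions,
\emph{Ann. Inst. Henri Poincar\'e Probab. Stat.} \textbf{58} (2022), 872--889.

\bibitem{QBG}
Y. Qu, J. Blanchet and P. Glynn,
Computable bounds on convergence of Markov chains in Wasserstein distance via contractive
drift, arXiv:2308.10341 (2023).

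\bibitem{RR}
G. O. Roberts and J. S. Rosenthal,
One-shot coupling for certain stochastic recursive sequences,
\emph{Stochastic Process. Appl.} \textbf{99} (2002), 195--208.

\bibitem{St}
D. Steinsaltz,
Locally contractive iterated function systems,
\emph{Ann. Probab.} \textbf{27} (1999), 1952--1979.

\end{thebibliography}

\end{document}
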